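\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Gg}{\mathcal{G}}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title[Range A in $\PP^r$]{The maximal genus of curves in $\PP^r$ in the Range A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_r(d,m)$ be the largest genus of a smooth connected curve of degree $d$ in $\PP^r$ lying on no hypersurface of degree $m-1$, and put $N=\binom{m+r-1}{r}$. In the Range A, i.e.\ for $\frac{N-1}{m-1}\le d<\frac{2(N-1)}{m-1}$, one has $G_r(d,m)\le 1+(m-1)d-N$. Ballico and Ellia proved that equality holds for $r=3$ and large $m$. We prove equality in the whole Range A for every $r\ge 6$ and large $m$, and show that all smaller genera occur. We also show that the formula fails once $d$ exceeds the upper end of the range by $2(m-1)$. For each $r\ge 6$ and infinitely many $m$ we compute $G_r(d,m)$ for all $d$.
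\end{abstract}

\maketitle

\section{Introduction}

Take integers $r\ge 3$, $m\ge 2$ and $d\ge r$. We write $G_r(d,m)$ for the largest genus of a smooth connected curve $C\subset\PP^r$ of degree $d$ with $h^0(\Ii_C(m-1))=0$. For $r=3$ the determination of this integer is Halphen's problem. Put
$$N:=\binom{m+r-1}{r},\qquad G_A(d,m):=1+(m-1)d-N.$$
Such a curve has $h^0(\Oo_C(m-1))\ge N$, and so $d\ge (N-1)/(m-1)$. If
\begin{equation}\label{eqA}
\frac{N-1}{m-1}\le d<\frac{2(N-1)}{m-1},
\end{equation}
then $\Oo_C(m-1)$ is non-special by Clifford's theorem, and Riemann--Roch gives $G_r(d,m)\le G_A(d,m)$. For $r=3$ condition (\ref{eqA}) reads $\frac{m^2+4m+6}{6}\le d<\frac{m^2+4m+6}{3}$. This is the classical Range A, and we keep the name for all $r$.

For $r=3$ Hartshorne and Hirschowitz conjectured that the bound is attained (\cite{hh2}). The upper half of the range was settled in \cite{fl,bbem}, and Ballico and Ellia proved equality in the whole range for $m\ge 13.8\cdot 10^5$ (\cite[Theorem 1]{be2}). For arbitrary $r$, Ballico and Ventura asked when $G_A(d,m)$ and the smaller genera are attained (\cite[\S 3]{bv}); reducible curves are studied in \cite{b}. The maximal rank theorems of \cite{be1,l} answer the question in the Brill--Noether range. Since $G_A(d,m)$ grows with slope $m-1$, this accounts only for an initial part of (\ref{eqA}) of relative length $O(1/m)$. We extend the theorem of Ballico and Ellia as follows.

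\begin{theorem}\label{i1}
For every $r\ge 6$ there is an integer $m_0(r)$ such that $G_r(d,m)=G_A(d,m)$ for all $m\ge m_0(r)$ and all $d$ satisfying (\ref{eqA}).
\end{theorem}

The curves of \cite{be2} are obtained by smoothing reducible curves, using the vanishing of $H^1$ of the normal bundle. This is not possible for $r\ge 4$, because $\chi(N_C)=(r+1)d-(r-3)(g-1)$ is negative for $g=G_A(d,m)$ in almost all of (\ref{eqA}). Our curves are divisors on suitable ruled surfaces. The construction needs no upper bound on $d$ and leaves no gaps, so Theorem \ref{i1} is a special case of the next statement, which is our main result.

\begin{theorem}\label{i2}
Let $r\ge 6$ and $m\ge m_0(r)$. For all integers $d,g$ with $0\le g\le G_A(d,m)$ there is a smooth connected curve $C\subset \PP^r$ of degree $d$ and genus $g$ with $h^0(\Ii_C(m-1))=h^1(\Oo_C(m-1))=0$.
\end{theorem}

For these $r$ and $m$ this answers the questions of \cite{bv} recalled above. If $g=G_A(d,m)$, then $h^i(\Ii_C(m-1))=0$ for all $i$.

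The same surfaces describe what happens to the right of the Range A. Put
$$D:=\frac{2(N-m)}{m(m-1)},\qquad \Pi(d,x):=\max_{j\in\mathbb{Z},\ j\ge m-1}\Big\{j(d-1)-x\binom{j+1}{2}\Big\}.$$
For $x=D$ the term with $j=m-1$ is $G_A(d,m)$.

\begin{theorem}\label{i3}
\emph{(i)} We have $G_r(d,m)\le \Pi(d,D)$ for all $r\ge3$, $m\ge 2$ and $d\ge\frac{N-1}{m-1}$.

Now let $r\ge 6$ and $m\ge m_0(r)$.

\emph{(ii)} If $d\ge \frac{2(N-1)}{m-1}$, then $G_r(d,m)\ge \Pi(d,\lceil D\rceil)$.

\emph{(iii)} If $d\ge \frac{2(N-1)}{m-1}+2(m-1)$, then $G_r(d,m)>G_A(d,m)$.
\end{theorem}

Thus the range in Theorem \ref{i1}, whose length has order $m^{r-1}$, is optimal up to at most $2(m-1)$ values of $d$. When $D$ is an integer the problem is solved in all degrees.

\begin{corollary}\label{i4}
Let $r\ge 6$ and $m\ge m_0(r)$. Assume that $D$ is an integer, as it is when $m\equiv 2\pmod{r!}$. Then $G_r(d,m)=G_A(d,m)$ in the Range A, and for every larger $d$
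$$G_r(d,m)=\binom{j}{2}D+j\epsilon,\qquad\text{where } d-1=jD+\epsilon,\quad 0\le\epsilon<D.$$
\end{corollary}

The last number is Castelnuovo's bound for $\PP^{D+1}$. For $D$ integral and $d\gg0$, Di Gennaro proved that it is an upper bound, and that it is sharp exactly when some integral surface of degree $D$ lies on no hypersurface of degree $m-1$ (\cite{dg}). He obtained sharpness for $r\ge5$ and $m=3,4$.

Our existence results do not cover $r=4,5$, they add nothing to \cite{be2} for $r=3$, and we have not computed $m_0(r)$.

\begin{question}
Does $G_r(d,m)=G_A(d,m)$ hold in the Range A for all $r\ge 4$ and all $m\ge 2$?
\end{question}

\section{A roadmap}

Put $k:=m-1$. Suppose that $S\subset\PP^r$ is a smooth conic bundle such that the restriction map $H^0(\Oo_{\PP^r}(k))\to H^0(\Oo_S(k))$ is bijective. Many line bundles of degree $-1$ on the fibres have no cohomology. If $\Oo_S(k)(-C)$ is one of them, then $C$ lies on no hypersurface of degree $k$ and has genus $G_A(\deg C,m)$. By varying the genus of the base and the number of singular fibres we can give $\chi(\Oo_S(k))$ any large value. So the real task is to compute exactly the postulation of a general projection of $S$. This takes three steps.

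In section \ref{SA} we prove Assertion $A(k)$: a general chain of small curves and surfaces imposes independent conditions on forms of degree $k$, provided that a fixed proportion of the forms is left over. Its starting point is a stationarity argument due to \AA dlandsvik, Nenashev, and Blomenhofer and Casarotti (\cite{a,n,bc1,bc2}).

In section \ref{SN} we show that general lines can use up all but $O(k^2)$ of the remaining forms. In section \ref{SB} we join these lines into one rational curve and remove the error. The result is Assertion $B(k)$, an exact statement for a chain with a long rational tail. As in \cite{be2}, we keep a core fixed and enlarge a non-special curve by the Horace method (\cite{hi,hh1}).

In section \ref{SC} we apply the Horace method to the surface. Its trace on a hyperplane degenerates to a chain with a rational tail, to which $B(k)$ applies. The theorems are deduced in section \ref{SE}.

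\section{Preliminaries}\label{SP}

The base field is $\CC$. Let $V_j$ be the space of forms of degree $j$ on $\PP^n$, and $N_n(j):=\binom{n+j}{n}$ its dimension. A subscheme $X\subset\PP^n$ is \emph{$j$-normal} if $V_j\to H^0(\Oo_X(j))$ is onto, and \emph{$j$-regular} if $\Ii_X$ is $j$-regular.

Let $X$ be a reduced projective scheme with a globally generated line bundle $L$. In all our examples $H^i(L^j)=0$ for $i,j>0$. Let $h_n(X,j)$ be the dimension of the space of $\Phi\in V_j$ with $\Phi(x_0,\dots,x_n)=0$, where $x_0,\dots,x_n\in H^0(L)$ are general. We call
$$\sigma_n(X,j):=N_n(j)-\chi(L^j)$$
the \emph{slack}. We have $h_n(X,j)\ge\sigma_n(X,j)$, and we call $X$ \emph{$j$-independent} if equality holds.

\begin{remark}\label{semi}
(a) In a flat projective family $(X_t,L_t)$ over a smooth connected curve with $H^1(L_0)=0$, the sections of $L_0$ extend to nearby fibres. Hence $h_n(X_t,j)\le h_n(X_0,j)$ for general $t$. All our families come from smoothing a nodal curve of compact type, together with a line bundle and some smooth marked points. Gluing fixed schemes along the marked points preserves flatness.

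(b) Let $X\subset X'$. Assume that all sections of $L$ on $X$ extend to $X'$, and that some non-zero section on $X'$ vanishes on $X$. Then a general image of $X'$ contains a general image of $X$ and a further general point. Hence $h_n(X',j)\le\max\{0,h_n(X,j)-1\}$.
\end{remark}

Here is the Horace lemma, with the nilpotents of \cite{hi,hh1}, in the form we need. Let $H:=\{x_0=0\}\subset\PP^n$.

\begin{lemma}\label{horace}
Let $x=(x_0,\dots,x_n):X\to\PP^n$ be given by sections of $L$. Let $X''$ be the union of the components on which $x_0$ vanishes and $X'$ the union of the others. Let $h$ be the dimension of the space of degree $j$ forms in $x_1,\dots,x_n$ vanishing on the zero scheme of $x_0$ in $X$, and let $\sigma:=h^0(\Ii_{x(X')}(j-1))$. Then
$$h_n(X,j)\le h+\sigma-\delta$$
for $\delta=0$, and also for any $\delta>0$ for which the following hold.
\begin{enumerate}
\item There are $z_l,z'_l\in X''$, $1\le l\le\delta$, with $x(z_l)=x(z'_l)=:o_l$, and there is $y\in H^0(L)$ with $y(z_l)\ne0=y(z'_l)$ for all $l$.
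\item The $o_l$ are general points of $H$ with respect to $x(X')$.
\item For some $i\ge1$ we have $h^0(\Ii_{x(X')}(j-1-i))=0$ and $i\delta\le\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\delta=0$ put $y=0$. Let $K$ be the limit, for $\varepsilon\to0$, of the spaces of degree $j$ forms vanishing on $(x_0+\varepsilon y,x_1,\dots,x_n)$. Then $h_n(X,j)\le\dim K$. For $\Phi\in K$ we have $\Phi(x)=0$, and $\Phi_1(x)+y\,\partial_0\Phi(x)=0$ for some $\Phi_1\in V_j$. Evaluating at $z'_l$ and then at $z_l$ gives $\partial_0\Phi(o_l)=0$.

The restriction of $K$ to $H$ has dimension at most $h$. If $x_0\Psi\in K$, then $\Psi$ vanishes on $x(X')$ and at all the $o_l$. It remains to see that the $o_l$ impose $\delta$ conditions on $I_{j-1}$, where $I$ is the ideal of $x(X')$. Filtering by powers of $x_0$ and using (3), we get
$$i\delta\le\sigma=\sum_{l=0}^{i-1}\dim (I_{j-1-l}|_H)\le i\dim (I_{j-1}|_H).$$
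Now use (2).
\end{proof}

\subsection*{The surfaces} Fix $f\in\{1,2\}$. Let $F$ be $\PP^1$ with the line bundle $\Oo(f)$. Fix a point $z\in F$ and a set $\Lambda\subset F$ of $f$ points. Take a smooth connected curve $B$ of genus $q$, a line bundle $M$ of degree $e$ on $B$, and a reduced divisor $\Delta\subset B$ of degree $\nu$.
\begin{itemize}
\item If $f=2$, let $S$ be the blow-up of $F\times B$ at $\{z\}\times\Delta$, with exceptional curves $E_1,\dots,E_\nu$, and let $L:=(\Oo(2)\boxtimes M)(-\sum E_i)$.
\item If $f=1$, let $S:=\PP(M\oplus M(-\Delta))$ and $L:=\Oo_S(1)$.
\end{itemize}
We say that $S$ has \emph{type $(e,q,\nu)$}. Over $B\setminus\Delta$ it is the product with $F$. For $j\ge0$ the direct image of $L^j$ on $B$ is $\bigoplus_{i=0}^{fj}M^j(-\max\{j-i,0\}\Delta)$, and the higher direct images vanish. Hence
\begin{equation}\label{eqchi}
\chi(L^j)=\chi_{e,q,\nu}(j):=(fj+1)(ej+1-q)-\nu\binom{j+1}{2}.
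\end{equation}
The construction works in flat families of nodal curves $B$, with $\Delta$ in the smooth locus. We write $S_e$ for the surface $F\times\PP^1$ of type $(e,0,0)$.

\begin{remark}\label{va}
Let $f=2$ and $a>m_i\ge1$ for all $i$. If $\deg M'\ge\sum m_i+4q+1$, then $(\Oo(a)\boxtimes M')(-\sum m_iE_i)$ is very ample. Indeed, write $M'=M_1\otimes M_2$ with $\deg M_2=2q+1$. Let $\mathcal J$ be the product of the $m_i$-th powers of the ideals of the blown-up points, so that $S$ is the blow-up of $\mathcal J$. Then $\mathcal J\otimes(\Oo(a-1)\boxtimes M_1)$ is globally generated, and $\Oo(1)\boxtimes M_2$ is very ample on $F\times B$. In particular $L$ is very ample if $e\ge\nu+4q+1$. The last statement clearly holds for $f=1$ too.
\end{remark}

\subsection*{Chains} An \emph{invariant family} is an irreducible $\mathrm{PGL}_{n+1}$-invariant family of reduced subschemes of $\PP^n$, or of finite sequences of such. A \emph{chain} is a general member $(X_1,\dots,X_t)$ of an invariant family, with $X_i\cap X_j=\emptyset$ for $|i-j|\ge2$. We identify it with $X=\bigcup X_i$ and call the $X_i$ its \emph{links}. A \emph{block} is a sequence of consecutive links.

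A collection of chains is \emph{tame} if its members satisfy $\dim X\le2$ and $2\dim X<n$, and if for every $\ell$ there is a finite list of invariant families with the following property. In any chain of the collection, any blocks of length at most $\ell$ which are separated from each other by at least one link are independent general members of families in the list.

The general hyperplane sections of the members of a tame collection form a tame collection in $\PP^{n-1}$; links are allowed to be empty. The unions of two independently chosen members of two tame collections in $\PP^n$ are disjoint unions, and they form a tame collection.

Our chains are built from the following polarized links. Each has two disjoint \emph{ends}.
\begin{enumerate}
\item[(L1)] Surfaces of the types $(1,0,0)$, $(2,0,1)$ and $(3,1,0)$.
\item[(L2)] The surface $S_3$ with two points on distinct fibres identified. Here and in (L1) the ends are two further fibres, identified with $F$.
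\item[(L3)] The \emph{ladders} $(\Lambda\times\PP^1)\cup(F\times\Gamma)\subset S_1$, where $\Gamma\subset\PP^1\setminus\{0,\infty\}$ has one or two points. The ends are $\Lambda\times\{0\}$ and $\Lambda\times\{\infty\}$.
\item[(L4)] A line and a nodal plane cubic. The ends are two smooth points.
\end{enumerate}
We allow an end $F$ to be shrunk to $\Lambda$, and an end $\Lambda$ to a subset. We also allow a ladder to carry an extra line, attached at a point removed from one of its ends. We fix one model of each link, and fix the identifications of the ends and of the line bundles on them. A \emph{standard chain} is obtained by gluing a sequence of these links end to end.

\begin{lemma}\label{tame}
Let $n\ge5$. Then $n+1$ general sections embed any standard chain in $\PP^n$, and the images form a tame collection. For standard chains of curves, $n\ge3$ is enough.
\end{lemma}

\begin{proof}
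On each link $L$ is very ample. This needs a comment only for (L2), which is the projection of $S_3$ from a general point of the line joining the two points. The connected components of any divisor consisting of four fibres of $S_3$ have independent linear spans. Hence the two tangent planes are disjoint, and no other secant or tangent line passes through the centre of projection.

For each link and each end $G$, the sheaf $\Ii_G\otimes L$ is globally generated. Moreover $H^i(\Ii_G\otimes L^j)=0$ for $i,j>0$ if $G$ is empty, an end, or the union of the two ends. For (L1) both facts follow by pushing forward to $B$. For (L2) use in addition that $\Oo(f,1)$ separates the two points. For the curves and for the shrunk ends they are immediate.

Let $X$ be a standard chain and $Y$ a union of links. Adding the missing links one at a time gives $H^1(\Ii_Y\otimes L)=0$. So $H^0(X,L)\to H^0(Y,L)$ is onto. Write $X=X'\cup X_t$, with $X_t$ the last link. The sections vanishing on $X'$ cut out the common end on $X_t$, so $L$ is very ample on $X$ by induction on $t$. The union of the secant lines and of the embedded Zariski tangent spaces of $X$ has dimension at most $2\dim X+1\le n$. Thus a general projection to $\PP^n$ is an embedding.

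There are finitely many polarized blocks of any given length. The surjectivity above shows that separated blocks are projected generally and independently.
\end{proof}

\section{Assertion $A(k)$ and its proof}\label{SA}

Fix a tame collection $\Cc$ in $\PP^n$ and a real number $0<\eta<1$.

\medskip
\noindent\textbf{Assertion} $A(k)$: every $X\in\Cc$ with $\chi(\Oo_X(k))\le(1-\eta)N_n(k)$ is $k$-regular.
\medskip

The next two lemmas are versions of the stationarity lemma of \cite{a,n,bc1,bc2}, which we prove for completeness. For $W\subset V_k$ put $W(Z):=W\cap H^0(\Ii_Z(k))$. When $Z$ moves in an irreducible family, the spaces $W(Z)$ form a vector bundle over a dense open set. Their span does not change if this open set is shrunk, and we call it the span of the general $W(Z)$.

\begin{lemma}\label{stat}
Fix invariant families $\Tt_1,\dots,\Tt_c$, integers $t_i\ge0$, a subspace $W\subset V_k$, and a scheme $Y\subset\PP^n$ with $h^0(\Oo_Y(k))\le u$. Let $Z_j$ denote a general union of $t_i+j$ members of $\Tt_i$ for $i=1,\dots,c$. There is $j$ with $0\le j\le u$ such that the image of $W(Z_j)$ in $H^0(\Oo_Y(k))$ does not depend on the choice of $Z_j$.
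\end{lemma}

\begin{proof}
The dimension of the image is non-increasing in $j$, so it is the same for $j$ and $j+1$ for some $j\le u$. Then adding one general member of some $\Tt_i$ to $Z_j$ does not change the image. Next delete one of the old members of $\Tt_i$. We obtain another general $Z_j$, whose image contains the previous one and has the same dimension. So the image does not depend on any one member, and hence it is constant.
\end{proof}

\begin{lemma}\label{free}
Assume that the general members $Y$ of $\Tt_1,\dots,\Tt_c$ are $k$-normal and have $h^0(\Oo_Y(k))\le u$. Let $Y_1,\dots,Y_t$ be independent general members of these families with
$$\textstyle\sum_i h^0(\Oo_{Y_i}(k))+cu^2<N_n(k).$$
Then $V_k\to\bigoplus_i H^0(\Oo_{Y_i}(k))$ is onto.
\end{lemma}

\begin{proof}
Apply Lemma \ref{stat} with $W=V_k$, $Y=Y_t$ and $Z_0=Y_1\cup\dots\cup Y_{t-1}$. By the inequality, $V_k(Z_j)\ne0$. The span of the general $V_k(Z_j)$ is $\mathrm{GL}_{n+1}$-invariant, so it is $V_k$. Therefore the constant image of the spaces $V_k(Z_j)$ is $H^0(\Oo_{Y_t}(k))$. A fortiori $V_k(Z_0)$ maps onto $H^0(\Oo_{Y_t}(k))$. Use induction on $t$.
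\end{proof}

\begin{lemma}\label{LA}
$A(k)$ is true for $k\gg0$.
\end{lemma}

\begin{proof}
Let $Y\subset Y'$ be unions of links of some $X\in\Cc$, with $Y$ possibly empty. The ideal $\Ii_{Y,Y'}$ has a filtration whose quotients are the ideals, in single links, of the intersection with some of the neighbouring links. By tameness these form a bounded family. So there is $c_0$, depending only on $\Cc$, such that
\begin{equation}\label{eqvan}
H^i(\Ii_{Y,Y'}(j))=0\qquad (i>0,\ j\ge c_0).
\end{equation}
In particular $h^0(\Oo_Y(j))\le h^0(\Oo_X(k))=\chi(\Oo_X(k))$ for $c_0\le j\le k$. It is enough to prove that the inequality in $A(k)$ implies $k$-normality. Indeed, this statement for $k-1$ and $\eta/2$, together with (\ref{eqvan}), gives $A(k)$.

\quad (a) Fix $0<\theta\le1/4$ with $(1-\theta)^n>1-\eta$, and an integer $\ell>24/\theta^n$. Put $s:=\lfloor\theta k\rfloor$. For a residue class $a$ modulo $\ell$ put
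$$Y:=\bigcup_{i\not\equiv a}X_i,\qquad Z:=\bigcup_{i\equiv a}X_i,\qquad Z':=\bigcup_{i\equiv a-1,\,a,\,a+1}X_i.$$
Looking separately at the even and the odd links gives $\sum_i h^0(\Oo_{X_i}(k))\le2N_n(k)$. So we may choose $a$ with $h^0(\Oo_{Z'}(k))\le6N_n(k)/\ell$.

Each of $Y,Z,Z'$ is a union of separated blocks of length at most $\ell$. Lemma \ref{free} applies to them with $cu^2=O(k^{2\dim X})=o(k^n)$. Hence for $k\gg0$ the scheme $Y$ is $(k-s)$-normal, $Z'$ is $k$-normal, and $Z$ is $(s-1)$-normal. By (\ref{eqvan}), $Z$ is $s$-regular. So a basis $\Psi_1,\dots,\Psi_v$ of $H^0(\Ii_Z(s))$ has no common zero outside $Z$.

\quad (b) Put $\Gg:=\Ii_{Z',X}$. Since $Z'$ is $k$-normal, it suffices to lift every $\gamma\in H^0(\Gg(k))$ to $V_k$. The support of $\Gg$ is disjoint from $Z$. So the Koszul complex of the $\Psi_i$, tensored with $\Gg$, is exact. As $\dim X\le2$ and $H^1(\Gg(k-2s))=H^2(\Gg(k-3s))=0$, we get $\gamma=\sum\Psi_i\gamma_i$ with $\gamma_i\in H^0(\Gg(k-s))$. Choose $\Phi_i\in V_{k-s}$ which agrees with $\gamma_i$ on $Y$. The form $\sum\Psi_i\Phi_i$ agrees with $\gamma$ on $Y$, and both vanish on $Z$. So it agrees with $\gamma$ on the reduced scheme $X=Y\cup Z$.
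\end{proof}

\section{Numerical lemmas}\label{SN}

In this section $n\ge5$, and $\Cc$ and $\eta$ are as above. The lower bounds on $k$ do not depend on the chain $Y\in\Cc$. We use general coordinates and the reverse lexicographic order with $x_0>\dots>x_n$.

\begin{lemma}\label{mon}
Fix $0<\varepsilon<1$. For $k\gg0$ and $Y\in\Cc$, the initial space of $H^0(\Ii_Y(k))$ contains a set $U$ of monomials with the following properties.
\begin{enumerate}
\item Whether a monomial of degree $k$ belongs to $U$ depends only on the exponents of $x_{n-2},x_{n-1},x_n$.
\item $\sharp(U)\ge N_n(k)-\chi(\Oo_Y(k))-c\varepsilon k^n$, where $c$ depends only on $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le i\le3$ let $Y^{(i)}\subset\PP^{n-i}$ be the section of $Y$ by the last $i$ coordinates, and let $P_i$ be its Hilbert polynomial. Thus $P_{i+1}(j)=P_i(j)-P_i(j-1)$ and $Y^{(3)}=\emptyset$. For $i\le2$ let $s_i$ be the least integer $s\ge\varepsilon k$ with $P_i(s)\le(1-\varepsilon)N_{n-i}(s)$. By Lemma \ref{LA}, $Y^{(i)}$ is $s_i$-regular.

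Let $J_3$ be the unit ideal of $\CC[x_0,\dots,x_{n-3}]$. Let $J_i\subset\CC[x_0,\dots,x_{n-i}]$ be generated by the monomials of $J_{i+1}$ of degree at least $s_i$. A form of degree at least $s_i$ vanishing on $Y^{(i+1)}$ lifts to a form vanishing on $Y^{(i)}$, and the lift has the same initial monomial. So $J_i$ is contained in the initial ideal of $Y^{(i)}$. Let $U$ be the set of monomials of degree $k$ in $J_0$. It satisfies (1).

Let $w_i(j)$ be the number of monomials of degree $j$ outside $J_i$. We show by descending induction on $i$ that
$$w_i(j)\le P_i(j)+O(\varepsilon k^{n-i})\qquad(\varepsilon k-1\le j\le k),$$
with constants depending only on $n$. This is trivial for $i=3$, and it gives (2) for $i=0$. Let $j<s_i$. Then $w_i(j)=N_{n-i}(j)$. If $j<\varepsilon k$, this number is $O(\varepsilon k^{n-i})$, and $P_i(j)\ge0$ by (\ref{eqvan}). If $j\ge\varepsilon k$, use the minimality of $s_i$. For $j\ge s_i$ the estimate follows from the case just treated and from
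$$w_i(j)=w_i(s_i-1)+\sum_{l=s_i}^{j}w_{i+1}(l).\qedhere$$
\end{proof}

In the next two lemmas $k\gg0$, the chain $Y\in\Cc$ has $\chi(\Oo_Y(k))\le(1-\eta)N_n(k)$, and $W:=H^0(\Ii_Y(k))$. By Lemma \ref{LA},
$$\dim W=N_n(k)-\chi(\Oo_Y(k))\ge\eta N_n(k).$$

\begin{lemma}\label{ss}
If the restriction of a subspace $W'\subset W$ to a general line has dimension $\rho$, then $(k+1)\dim W'\le\rho\dim W$.
\end{lemma}

\begin{proof}
Put $\kappa:=k+1-\rho$, and take the coordinates general for $W'$ as well. By Galligo's theorem (\cite[Theorems 15.20 and 15.23]{e}), $\ini(W')$ is stable under replacing a variable in a monomial by a larger variable. Its monomials in $x_0,x_1$ are the initial monomials of the restriction of $W'$ to the line $x_2=\dots=x_n=0$. So they are the $x_0^ix_1^{k-i}$ with $i\ge\kappa$. Replacing $x_2,\dots,x_n$ by $x_1$, we see that every monomial of $\ini(W')$ is divisible by $x_0^\kappa$.

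Fix $\theta>0$ with $\theta^{n-1}<\eta$, and put $y:=\kappa/(k+2)$. First assume $y>1-\theta$. Then $\rho<\theta(k+2)$, and for $k\gg0$
$$\dim W'\le\binom{\rho-1+n}{n}\le\frac{\rho}{k+1}\,\eta N_n(k)\le\frac{\rho}{k+1}\dim W.$$

Now assume $y\le1-\theta$. Among the monomials of degree $\alpha\le k$ in $x_0,\dots,x_{n-3}$, the proportion divisible by $x_0^\kappa$ is $0$ if $\alpha<\kappa$, and $\prod_{l=1}^{n-3}(1-\frac{\kappa}{\alpha+l})$ otherwise. Since $n\ge5$, it is at most $(1-y)^2$. Take $U$ as in Lemma \ref{mon}. By property (1), at least $y(2-y)\sharp(U)$ monomials of $U$ lie outside $\ini(W')$. By property (2), with $\varepsilon$ small in terms of $n,\eta,\theta$, we get
$$\dim W-\dim W'\ge\frac{\kappa(1+\theta)}{k+2}\,\sharp(U)\ge\frac{\kappa}{k+1}\dim W.\qedhere$$
\end{proof}

\begin{lemma}\label{lines}
If $(t+k+1)(k+1)\le\dim W$, then $t$ general lines impose $t(k+1)$ independent conditions on $W$.
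\end{lemma}

\begin{proof}
By induction it suffices to show that the forms of $W$ vanishing on $t-1$ general lines restrict onto $H^0(\Oo_R(k))$ for a general line $R$. By Lemma \ref{stat} there is $v$, with $t-1\le v\le t+k$, such that the image of $W(Z)$ in $H^0(\Oo_R(k))$ is the same for all general unions $Z$ of $v$ lines. Let $\rho$ be its dimension, and let $W'$ be the span of the general $W(Z)$. There are finitely many possible $v$, so we may assume that $R$ is general for $W'$.

Both $W(Z)$ and $W'$ restrict to a general line with rank $\rho$, and hence so does every space between them. So the lines of $Z$, imposed in turn on $W'$, give exactly $\rho$ conditions each. Therefore
$$\dim W'=v\rho+\dim W(Z)\ge\dim W-v(k+1-\rho).$$
Lemma \ref{ss} now gives $(k+1-\rho)(\dim W-v(k+1))\le0$. As $v(k+1)<\dim W$, we get $\rho=k+1$.
\end{proof}

\section{Assertion $B(k)$ and its proof}\label{SB}

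From now on the data are sequences indexed by an infinite set of integers $k$, and $O$, $o$ and $\sim$ refer to $k\to\infty$.

Fix $n\ge5$ and real numbers $a,b>0$ with $a+b<1$. For each $k$ take a standard chain $Y$ and a smooth point $p$ of $Y$ on a one-dimensional component. Let $Y_d$ be obtained by attaching $(\PP^1,\Oo(d))$ to $Y$ at $p$. We assume that $Y_1$ is also a standard chain, and that the polynomial $P(j):=\chi(Y,L^j)$ has the form
\begin{equation}\label{eqP}
n!\,P(j)=(a+o(1))k^{n-2}j^2+(b+o(1))k^{n-1}j+o(k^n).
\end{equation}
Finally take $d$ with $\sigma_n(Y_d,k)=O(k^2)$. This slack may be negative.

\medskip
\noindent\textbf{Assertion} $B(k)$: $h_n(Y_d,k)=\max\{0,\sigma_n(Y_d,k)\}$.
\medskip

\begin{lemma}\label{LB}
$B(k)$ is true for $k\gg0$.
\end{lemma}

\begin{proof}
Let $Y_{c,t}$ be the disjoint union of $Y_c$ and $t$ lines. Then
\begin{equation}\label{eqsl}
\sigma_n(Y_{c,t},j)=N_n(j)-P(j)-jc-(j+1)t.
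\end{equation}
The function $\psi(\xi):=\xi^{n-1}-a\xi-b$ has a unique zero $\xi_0$ in $(0,1)$, and $\xi_0^{n-2}>a$. So $\psi'\ge(n-2)a\ge3a$ on $[\xi_0,1]$. Fix $\xi_1\in(\xi_0,1)$ with $\psi(\xi_1)<a(1-\xi_1)$, and put $k_0:=\lfloor\xi_1k\rfloor$.

\smallskip
\emph{Claim:} Let $k_0<j\le k$ and $c\ge1$. Assume that $Y_{c,t}$ is $(j-1)$-independent, with slack $\sigma=O(k^2)$. Take $\delta=0$, or else take $\delta=\sigma$ and assume $h_n(Y_{c,t},j-2)=0$. Let $t',c'$ be integers such that $0\le t'\le\min\{t,ak^{n-2}/n!\}$ and
$$\tau:=\sigma_n(Y_{c+c'+t',\,t-t'},j)-\sigma+\delta=O(k^2),$$
the slack being given by (\ref{eqsl}). Then $c'\ge(3a+o(1))k^{n-2}/n!$, and for $k\gg0$
$$h_n(Y_{c+c'+t',\,t-t'},j)\le\max\{0,\tau\}+\sigma-\delta.$$

\emph{Proof of the Claim:} All estimates are uniform in $j$. Put $\xi:=j/k$. From (\ref{eqsl}) we get $c+t\sim\psi(\xi)k^{n-1}/n!$ and
\begin{equation}\label{eqtr}
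N_{n-1}(j)=[P(j)-P(j-1)]+[jc'+1-\delta]+[c-1+t-t']+\tau.
\end{equation}
Hence $c'\sim\psi'(\xi)k^{n-2}/n!$. This proves the first assertion and gives $c'\ge2(t'+1)+4\delta$. So there is a standard chain $Q$ of degree $c'$, made of lines and $\delta$ nodal cubics, in which the cubics and $t'+1$ chosen lines are pairwise non-adjacent. Mark a smooth point of $Q$ on each chosen line. Embed $Q$ generally in $H$. The marked points and the nodes of the cubics are then independent general points of $H$.

Embed $Y$ generally in $\PP^n$. Add a general rational curve $R$ of degree $c$ through $p$ and the first marked point. Add a general line through each of the other marked points, and $t-t'$ further general lines. A general rational curve of degree $c$ through $p$ meets $H$ in $c$ independent general points, because a section of $\Oo_{\PP^1}(c)$ takes arbitrary values at $c+1$ points. So $Y$, $R$ and the $t$ lines form a general image of $Y_{c,t}$, independent of the nodes of the cubics. For the same reason, the remaining $c-1+t-t'$ points in which $R$ and the lines meet $H$ are general with respect to $Y$ and $Q$.

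Let $X$ be the abstract union of all these pieces, with the cubics normalized. It is a degeneration of $Y_{c+c'+t',\,t-t'}$, in which the tail has become a tree of rational curves. We apply Lemma \ref{horace} to $X$, with $z_l,z'_l$ the preimages of the node of the $l$-th cubic. Take $y$ vanishing on that normalized cubic exactly at the two ends and at $z'_l$, and identically zero off the cubics. If $\delta>0$, take $i=1$.

The chains $(Y\cap H)\sqcup Q$ form a tame collection in $H$. The Hilbert polynomial of this chain at $j$ is the sum of the first two brackets in (\ref{eqtr}). The third bracket is at least $(\psi(\xi_1)+o(1))k^{n-1}/n!$. By Lemma \ref{LA}, $(Y\cap H)\sqcup Q$ is $j$-regular. Adding the general points and using (\ref{eqtr}), we get $h\le\max\{0,\tau\}$. Lemma \ref{horace} and Remark \ref{semi}(a) prove the Claim.

\smallskip
\quad (a) Since $\psi(\xi_1)>0$, Lemma \ref{lines} applies to $Y_1$ in degree $k_0$. It gives $t_0$ such that $Y_{1,t_0}$ is $k_0$-independent with slack at most $(k_0+1)(k_0+2)$. We have $t_0\sim\psi(\xi_1)k^{n-1}/n!$.

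\quad (b) Starting from $Y_{1,t_0}$, apply the Claim for $j=k_0+1,\dots,k-1$. Each time take $\delta=0$, take $t'$ as large as allowed, and choose $c'$ with $0\le\tau<j$. We obtain $j$-independent schemes $Y_{c_j,t_j}$. The slack grows by less than $k$ at each step, so it stays below $3k^2$. Since $\psi(\xi_1)<a(1-\xi_1)$, we have $t_{k-2}=t_{k-1}=0$.

\quad (c) We have $h_n(Y_{c_{k-2}},k-2)\le3k^2\le c_{k-1}-c_{k-2}$. Now $Y_{c+1}$ degenerates to the union of $Y_c$ and a line meeting the tail. So Remark \ref{semi} gives $h_n(Y_{c_{k-1}},k-2)=0$. Apply the Claim once more, with $j=k$, $t'=0$, $\delta=\sigma$ and $c'=d-c_{k-1}$. Here $\tau=\sigma_n(Y_d,k)$, and we get $B(k)$.
\end{proof}

\section{The surfaces: Assertion $C(k)$ and its proof}\label{SC}

Fix $r\ge6$ and $f\in\{1,2\}$, and put $n:=r-1$.

\medskip
\noindent\textbf{Assertion} $C(k)$: whenever $0\le q\le k$, $0\le\nu\le2k+1$ and $\chi_{e,q,\nu}(k)\ge N_r(k)$, there is a smooth surface $S\subset\PP^r$ of type $(e,q,\nu)$, with $\Oo_S(1)=L$, such that $h^0(\Ii_S(k))=h^1(\Oo_S(k))=0$.
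\medskip

Let $e(k)$ be the largest $e$ such that $S_e$ is $k$-independent in $\PP^r$, and put $\sigma(k):=\sigma_r(S_{e(k)},k)\ge0$. The surface $S_e$ degenerates to a standard chain of $e$ copies of $S_1$. Lemma \ref{LA}, with $\eta$ arbitrarily small, shows that $e(k)$ is defined for $k\gg0$ and that
\begin{equation}\label{eqe}
f\,e(k)\sim k^{r-2}/r!.
\end{equation}

\begin{lemma}\label{step}
Put $e:=e(k-1)$ and $\sigma:=\sigma(k-1)$. Take integers $e'$, $0\le q\le k$, $0\le\nu\le2k+1$ and $0\le\delta=O(k^2)$ such that
$$\tau:=N_r(k)-\chi_{e',q,\nu}(k)-\sigma+\delta=O(k^2).$$
If $\delta>0$, assume that $h_r(S_e,k-1-i)=0$ and $i\delta\le\sigma$ for some $i\ge1$. Then for $k\gg0$ some surface $S$ of type $(e',q,\nu)$ has
$$h_r(S,k)\le\max\{0,\tau\}+\sigma-\delta.$$
\end{lemma}

\begin{proof}
Consider the polynomial
$$\Theta(j):=\chi_{e',q,\nu}(j)-\delta-\chi_{e,0,0}(j-1).$$
By (\ref{eqchi}), its coefficients of $j^2$, $j$ and $1$ are $f(e'-e)+O(k)$, $2fe+(e'-e)+O(k)$ and $O(e)$. Moreover $\Theta(k)=N_n(k)-\tau$. With (\ref{eqe}) this gives
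\begin{equation}\label{eqee}
f(e'-e)\sim\Big(1-\frac2r\Big)\frac{k^{n-2}}{n!},\qquad 2fe\sim\frac2r\cdot\frac{k^{n-1}}{n!}.
\end{equation}
Since $n\ge5$, we get $e'-e>3q+2\nu+3\delta$.

\quad (a) Let $\Sigma$ be a standard chain made of $q$ links of type $(3,1,0)$, $\nu$ links of type $(2,0,1)$, $\delta$ links (L2), and $e'-e-3q-2\nu-3\delta$ links of type $(1,0,0)$. Glue its last end to a fibre $F_0=F\times\{t_0\}$ of $S_e$. Let $X$ be obtained from $S_e\cup\Sigma$ by separating the $\delta$ double points. Then $X$ is a degeneration of surfaces of type $(e',q,\nu)$, so it suffices to bound $h_r(X,k)$.

Let $x_0$ be a general section of $L$ on $S_e\cup\Sigma$ vanishing on $\Sigma$, and let $x_1,\dots,x_r$ be general sections on $S_e\cup\Sigma$. We apply Lemma \ref{horace} to their pull-backs to $X$, with $X'=S_e$. Every $(r+1)$-dimensional space of sections on $S_e$ contains a non-zero section vanishing on $F_0$. So, up to a change of coordinates, $x|_{S_e}$ is general.

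For each link (L2) there is a section supported on that link and non-zero at its double point. So the images of the double points are general in $H$, independently of $x|_{S_e}$. Take for $y$ a section which, on the normalization $S_3$ of each such link, vanishes exactly on the two ends and on the fibre through $z'_l$, and which is zero elsewhere. It remains to prove that $h\le\max\{0,\tau\}$.

\quad (b) Let $T\supset F_0$ be the divisor of $x_0$ on $S_e$. We have exact sequences
$$0\to L^{j-1}|_{S_e}\to L^j|_{S_e\cup\Sigma}\to L^j|_{T\cup\Sigma}\to0.$$
Hence, as $x_0\neq0$ varies, the schemes $T\cup\Sigma$ form a flat family with Hilbert polynomial $\Theta$. Since $H^1(\Oo_{S_e})=0$, every section of $L$ on $T\cup\Sigma$ extends to $S_e\cup\Sigma$. By semicontinuity it is enough to find one divisor $T\in|L|$ on $S_e$, containing $F_0$, with $h_n(T\cup\Sigma,k)\le\max\{0,\tau\}$. We take
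$$T=(\Lambda\times\PP^1)\cup(F\times\{t_0,t_1,\dots,t_{e-1}\}).$$

Degenerate $(\PP^1,\Oo(e),t_0,\dots,t_{e-1})$ to a string of $\lfloor e/2\rfloor$ components of degree $1$, followed by one component of degree $d:=\lceil e/2\rceil$. Let $t_0$ go to the first component, and let each component of degree $1$ receive one or two of $t_1,\dots,t_{e-1}$. Then $T\cup\Sigma$ degenerates to the union of $\Sigma$, a string of ladders, and $f$ rational tails of degree $d$. If $f=2$, degenerate one of the tails further to a string of lines.

The result has the form $Y_d$, where $Y$ and $Y_1$ are standard chains and $P(j)=\Theta(j)-jd$. By (\ref{eqee}), condition (\ref{eqP}) holds with
$$a=1-\frac2r,\qquad b=\frac2r-\frac1{2fr}.$$
These numbers are positive and $a+b<1$. Since $\sigma_n(Y_d,k)=\tau$, Lemma \ref{LB} gives $h_n(Y_d,k)=\max\{0,\tau\}$. Conclude by Remark \ref{semi}(a).
\end{proof}

\begin{lemma}\label{small}
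We have $\sigma(k)=O(k^2)$, and $h_r(S_{e(k-1)},k-2)=0$ for $k\gg0$.
\end{lemma}

\begin{proof}
Increasing $e'$ by one increases $\chi_{e',q,\nu}(k)$ by $u_k:=k(fk+1)$. Use Lemma \ref{step} with $q=\nu=0$, choosing $e'$ with $0\le\tau<u_k$. It shows that $S_{e'}$ is $k$-independent. Hence
\begin{equation}\label{eqrec}
\sigma(k)\le\sigma(k-1)-\delta+u_k
\end{equation}
for each $\delta$ allowed in that lemma. With $\delta=0$ we get $\sigma(k)=O(k^3)$. Thus $e(k)=N_r(k)/u_k+O(k)$. So there is $c>0$ such that, for $k\gg0$,
\begin{equation}\label{eqgr}
e(k)-e(k-1)\ge ck^{r-3}\ge ck^3.
\end{equation}

Since $S_{e+1}$ degenerates to $S_e\cup S_1$, Remark \ref{semi} gives
\begin{equation}\label{eqsp}
h_r(S_e,j)=0\qquad\text{for } e\ge e(j)+\sigma(j).
\end{equation}
By (\ref{eqgr}), (\ref{eqsp}) and the bound $\sigma(k)=O(k^3)$, there is a constant $i$ with $h_r(S_{e(k-1)},k-1-i)=0$ for $k\gg0$. So we may take $\delta=u_k$ in (\ref{eqrec}) whenever $\sigma(k-1)\ge iu_k$. Taking $\delta=0$ otherwise, we get
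$$\sigma(k)\le\max\{\sigma(k-1),(i+1)u_k\}.$$
Hence $\sigma(k)=O(k^2)$. The second assertion now follows from (\ref{eqgr}) and (\ref{eqsp}).
\end{proof}

\begin{lemma}\label{LC}
$C(k)$ is true for $k\gg0$.
\end{lemma}

\begin{proof}
If not, choose a triple $(e,q,\nu)$ violating $C(k)$ for each of infinitely many $k$. Let $e'\le e$ be the least integer with $\chi_{e',q,\nu}(k)\ge N_r(k)$. By Lemma \ref{small} we may apply Lemma \ref{step} with $\delta=\sigma(k-1)$ and $i=1$. Then $-u_k<\tau\le0$, so some surface of type $(e',q,\nu)$ has $h_r(S,k)=0$. Attaching copies of $S_1$ and smoothing, we get such a surface of type $(e,q,\nu)$.

For $k\gg0$ we have $e\ge\nu+4q+1$. So $L$ is very ample and $H^1(L^k)=0$. As $r\ge5$, general sections embed $S$ in $\PP^r$. This contradicts the choice of the triple.
\end{proof}

\section{Proofs of Theorems \ref{i1}, \ref{i2} and \ref{i3}}\label{SE}

Put $k:=m-1$, so that $N=N_r(k)$. Except in Theorem \ref{i3}(i), we assume that $r\ge6$ and that $k$ is large in terms of $r$.

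\begin{remark}\label{num}
Let $f=2$ and let $\chi\ge N$ be an integer. Since $2k+1$ and $\binom{k+1}{2}$ are coprime, there is $\nu$ with $1\le\nu\le2k+1$ such that $2k+1$ divides $\chi+\nu\binom{k+1}{2}$. Write the quotient as $ek+1-q$ with $0\le q\le k-1$. Then $\chi_{e,q,\nu}(k)=\chi$. Let $S_\chi\subset\PP^r$ denote a surface of type $(e,q,\nu)$ given by $C(k)$.

We use divisor classes $C=(\Oo(a)\boxtimes M')(-\sum m_iE_i)$ on $S_\chi$, with $a\in\{2k+1,2k+2\}$, $b:=\deg M'$, $m_1\in\{k,k+1\}$, and $m_i=k+1$ for $i>1$. We have
\begin{equation}\label{eqdg}
L\cdot C=ae+2b-\sum m_i,\qquad p_a(C)=(a-1)(b-1)+aq-\sum\binom{m_i}{2}.
\end{equation}
For given $a$, the choice of $m_1$ and $b$ makes $L\cdot C$ equal to any prescribed integer $d$. Riemann--Roch then gives
\begin{equation}\label{eqrr}
p_a(C)=kd+1-\chi+\chi(L^k(-C)).
\end{equation}
Since $m_i-k\in\{0,1\}$, the bundle $L^k(-C)$ has the same cohomology as the bundle $\Oo(2k-a)\boxtimes(M^k\otimes M'^{-1})$ on $F\times B$. In particular it has no sections, and for $a=2k+1$ it has no cohomology at all. So a form of degree $k$ vanishing on a curve in the class $C$ vanishes on $S_\chi$, and hence is zero.
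\end{remark}

\begin{proof}[Proof of Theorem \ref{i2}]
Put $\chi:=kd+1-g$. By assumption $\chi\ge N$, and hence $d\ge(N-1)/k$.

\quad (a) Assume $g\le d-r$. By \cite{be1} (or \cite{l}), for a general non-special curve $C\subset\PP^r$ of degree $d$ and genus $g$ the maps $H^0(\Oo_{\PP^r}(j))\to H^0(\Oo_C(j))$ have maximal rank. Since $h^0(\Oo_C(k))=\chi\ge N$, this curve is a solution.

\quad (b) Assume $g>d-r$, so that $g\ge k^4$. On $S_\chi$ take the class $C$ of degree $d$ with $a=2k+1$. By (\ref{eqrr}) we have $p_a(C)=g$. By (\ref{eqdg}) we have $2k(b-1)\ge g-(2k+1)q$, and so $b\ge k^3/3$. By Remark \ref{va} the class is very ample. Its general member $C$ is smooth and connected, and $h^0(\Ii_C(k))=0$ by Remark \ref{num}. Finally $h^1(\Oo_C(k))=0$, because $H^1(L^k)=H^2(L^k(-C))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{i1}]
In the Range A we have $G_A(d,m)\ge0$, and we saw in the introduction that $G_r(d,m)\le G_A(d,m)$. Apply Theorem \ref{i2} with $g=G_A(d,m)$.
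\end{proof}

\begin{proof}[Proof of Theorem \ref{i3}]
(i) We use Castelnuovo's method. Let $C$ have degree $d$, genus $g$ and $h^0(\Ii_C(k))=0$. Let $\Gamma$ be a general hyperplane section, and let $\beta_j+1$ be the rank of $H^0(\Oo_C(j))\to H^0(\Oo_\Gamma(j))$. The uniform position theorem (\cite[Ch.\ III, \S\S1--2]{acgh}) gives
$$\beta_{i+j}\ge\min\{d-1,\beta_i+\beta_j\}.$$
Put $w_j:=\beta_1+\dots+\beta_j=h^0(\Oo_C(j))-j-1$. Then $w_k\ge N-k-1=D\binom{k+1}{2}$.

Let $j\ge k$ be minimal with $\beta_{j+1}=d-1$. For $k\le i<j$ we have $\beta_{i+1}\ge\beta_l+\beta_{i+1-l}$ for $1\le l\le i$. Summing over $l$ gives $i\beta_{i+1}\ge2w_i$, that is $w_{i+1}\ge\frac{i+2}{i}w_i$. Hence $w_j\ge D\binom{j+1}{2}$.

For $i>j$ we have $\beta_i=d-1$, so $H^1(\Oo_C(i-1))\to H^1(\Oo_C(i))$ is injective. Thus $H^1(\Oo_C(j))=0$, and
$$g=j(d-1)-w_j\le\Pi(d,D).$$

(ii) Put $D':=\lceil D\rceil$ and write $D'=2e-\nu$ with $\nu\in\{0,1\}$. For $f=1$ we have $\chi_{e,0,\nu}(j)=j+1+D'\binom{j+1}{2}$, which is at least $N$ for $j=k$. So $C(k)$ gives a smooth rational scroll $S=\PP(\Oo(e)\oplus\Oo(e-\nu))\subset\PP^r$ of degree $D'$ with $h^0(\Ii_S(k))=0$.

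Let $j\ge k$ attain the maximum defining $\Pi(d,D')$, and put $b:=d-(j+1)D'$. If $j>k$, comparison with the term of index $j-1$ gives $b\ge1-D'$. If $j=k$, then $b>-(k+1)$, because $d\ge2(N-1)/k=(k+1)D+2$. In both cases $(j+1)(e-\nu)+b>0$. So the class $(j+1)L+bF$ is very ample, and it contains a smooth connected curve $C$ of degree $d$.

The bundle $L^k(-C)$ has negative degree on the fibres, so $h^0(\Ii_C(k))=0$. The bundle $L^j(-C)$ has degree $-1$ on the fibres, so it has no cohomology. Hence $C$ has genus $jd+1-\chi_{e,0,\nu}(j)=\Pi(d,D')$.

(iii) Use Remark \ref{num} with $\chi=N$, and take the class $C$ of degree $d$ with $a=2k+2$. If $b\le ke+1-q$, then (\ref{eqdg}) and the equality $N=\chi_{e,q,\nu}(k)$ give
$$d\le(4k+2)e+3-2q-\nu(k+1)=\frac{2(N-1)}{k}+\frac{2q(k+1)}{k}-1<\frac{2(N-1)}{k}+2k,$$
contrary to the assumption. So $b\ge ke+2-q$, and the class is very ample by Remark \ref{va}. Moreover $\chi(L^k(-C))=b-ke-1+q\ge1$. By Remark \ref{num} and (\ref{eqrr}), a general member lies on no hypersurface of degree $k$ and has genus greater than $G_A(d,m)$.
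\end{proof}

\begin{proof}[Proof of Corollary \ref{i4}]
In the Range A use Theorem \ref{i1}. For $d\ge(k+1)D+2$, Theorem \ref{i3} gives $G_r(d,m)=\Pi(d,D)$, and the maximum is attained at $j=\lfloor(d-1)/D\rfloor$. Finally,
$$(k+2)\cdots(k+r)-r!=kQ(k)$$
for a polynomial $Q$ with integer coefficients, and $D=2Q(k)/r!$. For $k=1$ this number is $r-1$. So it is an integer whenever $k\equiv1\pmod{r!}$.
\end{proof}

We close with the reasons for the hypothesis $r\ge6$. In Lemma \ref{step} the chain $\Sigma$ is embedded in a hyperplane, and Lemma \ref{LA} is applied there with an error term of order $k^4$. Both steps require the hyperplane to have dimension at least $5$. For $r=5$ the deductions of this section would remain valid once $C(k)$ is known. For $r=4$ a different construction is needed, because smooth surfaces in $\PP^4$ which are not of general type have bounded degree (\cite{ep}).

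\end{document}
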